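\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\B{{\mathcal B}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Decomposable weighted composition operators]{Weighted composition operators and weighted shifts: Bishop's property and decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47B40; Secondary 47A11, 47B33, 47B37.}
\keywords{Weighted composition operator, weighted shift, decomposable operator, Dirichlet space}

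\begin{abstract}
Bishop's property $(\beta)$ and decomposability are characterized for all weighted composition operators on $L^p$ with invertible symbol, and so for all weighted shifts. The first property amounts to a subharmonic form of convexity of the iterated weights. The second is decided by uniform convergence of the geometric means of the weight and of the ergodic Hilbert transform of its logarithm. For instance, if $h$ is H\"older continuous and zero-free on $[0,1]$ and $\alpha$ is irrational, then $f\mapsto h(x)f(\{x+\alpha\})$ is decomposable exactly when $|h(0)|=|h(1)|$ or $\alpha$ is a Brjuno number. On the Dirichlet space, we determine which invertible weighted composition operators have property $(\beta)$, and prove that every irrational rotation with a smooth zero-free weight is decomposable.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Write $\DD$ for the unit disc, $\TT$ for its boundary and $dA$ for normalized area measure. The Dirichlet space $\D$ is the Hilbert space of holomorphic functions on $\DD$ normed by
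\[
\|f\|^2=|f(0)|^2+\int_\DD|f'|^2\,dA .
\]
A weight $h$ and a symbol $\phi$ determine the weighted composition operator $W_{h,\phi}f=h\,(f\circ\phi)$. It is invertible on $\D$ precisely when $\phi$ is an automorphism and $h$ is a multiplier bounded away from zero. Chalendar, Gallardo-Guti\'errez and Partington \cite[Section 3]{CGP} proved that its spectrum is then a circle if $\phi$ is elliptic of infinite order, or if $\phi$ is parabolic and $h$ is continuous at the fixed point; see also \cite{ELM}.

A connected spectrum carries no nontrivial Riesz projection. One is therefore left with the question of whether the operator can be cut into pieces corresponding to arcs. This question arises equally on $L^p$, and already for weighted shifts.

Let $T$ be an operator on a complex Banach space $E$. It is \emph{decomposable} if for every finite open cover $(G_j)$ of $\sigma(T)$ there are closed invariant subspaces $E_j$ with $E=\sum E_j$ and $\sigma(T|E_j)\subset G_j$. It has \emph{Bishop's property} $(\beta)$ if, for $E$-valued holomorphic functions on any open set, $(\lambda-T)f_k(\lambda)\to0$ locally uniformly implies $f_k\to0$ locally uniformly. It has \emph{property} $(\delta)$ if for every open cover $\{G_1,G_2\}$ of $\CC$ each vector is a sum $x_1+x_2$, where $x_i=(\lambda-T)f_i(\lambda)$ with $f_i$ holomorphic off $\overline{G_i}$. We use the following facts (see \cite{AE} and \cite[Sections 1.2, 2.4, 2.5]{LN}), in which $T'$ is the Banach space adjoint.
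\begin{itemize}
\item $T$ is decomposable if and only if it has $(\beta)$ and $(\delta)$, if and only if $T$ and $T'$ have $(\beta)$. In that case $T'$ is decomposable.
\item $T$ has $(\beta)$ if and only if it is similar to the restriction of a decomposable operator to a closed invariant subspace.
\end{itemize}

The classical sufficient condition for an invertible operator to be decomposable is that of Colojoar\u a and Foia\c s \cite{CF},
\begin{equation}\label{eq:CF}
\sum_{n\in\ZZ}\frac{\log^+\|T^n\|}{1+n^2}<\infty .
\end{equation}
By estimating norms of powers, MacDonald \cite{Ma} obtained decomposable weighted rotations for certain weights and angles. For weighted shifts, Miller, Miller and Neumann \cite{MMN} found a sufficient growth condition for $(\beta)$, as well as necessary conditions on the spectrum; see also \cite{Bo} and \cite[Section 1.6]{LN}. To our knowledge, neither property has been characterized in terms of the weights, even for shifts. Very recently, Gallardo-Guti\'errez and Monsalve-L\'opez \cite{GM2} and Tcaciuc \cite{Tc} produced hyperinvariant subspaces for all Bishop operators and for more general ergodic weighted translations. That is a different matter, since Bishop operators are not decomposable \cite{GM1}.

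We characterize both properties for every bounded weighted composition operator on $L^p$ with invertible symbol. No regularity of the weight and no invariant measure is assumed. Section 2 treats property $(\beta)$ and Section 3 treats decomposability. For example, a bilateral shift with positive weights $w_n$ is decomposable if and only if either it is quasinilpotent, or its spectrum is a circle and
\[
\sum_{k=1}^\infty\frac1k\log\frac{w_{m+k}}{w_{m-k}}\qquad\text{converges uniformly in }m\in\ZZ.
\]
Thus the answer depends on a cancellation between the past and the future of each orbit, which \eqref{eq:CF} does not detect. For rotations, this removes all arithmetic conditions when the weight is H\"older continuous and zero-free on the circle, and it singles out the Brjuno numbers when the modulus of the weight has one jump. Section 4 returns to the Dirichlet space.

The use of entire functions of small exponential type in the spectral analysis of shifts is found in Domar's work \cite{Do}. Testing for such functions by subharmonic minorants is an idea from Beurling--Malliavin theory, due to Koosis \cite{Ko}.

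\subsubsection*{Notation.} We write $a\lesssim b$ if $a/b$ is bounded independently of the running variables, and $M_a$ for multiplication by $a$. If $B$ is a vector-valued entire function and $\nabla B(t)=B(t+1)-B(t)$, then
\begin{equation}\label{eq:diff}
\|B(t)\|\lesssim e^{\gamma|t|}\quad\Longrightarrow\quad\|\nabla^nB(0)\|\lesssim(e^{2\gamma}-1)^n .
\end{equation}
Indeed, Cauchy's estimates give $\|B^{(k)}(0)\|\lesssim(2\gamma)^k$, and $\nabla^nB(0)=\sum_kc_{nk}B^{(k)}(0)$, where the $c_{nk}\ge0$ are the Taylor coefficients of $(e^x-1)^n$.

\section{Bishop's property}

Let $(X,\mu)$ be a $\sigma$-finite measure space. Let $\phi$ be a bijection of $X$ such that $\phi$ and $\tau=\phi^{-1}$ are measurable and preserve null sets, and suppose that $W=W_{h,\phi}$ is bounded on $L^p(\mu)$, $1\le p<\infty$. Put
\[
J=\frac{d(\mu\circ\tau)}{d\mu},\qquad w=|h\circ\tau|\,J^{1/p},\qquad Uf=e^{i\arg h}\,(J^{-1/p}f)\circ\phi ,
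\]
with $\arg0=0$. Then $w$ is bounded, $U$ is an invertible isometry, and
\begin{equation}\label{eq:polar}
W=UM_w,\qquad M_aU=UM_{a\circ\tau}\quad(a\in L^\infty).
\end{equation}
In this section only \eqref{eq:polar} is used, and $p=\infty$ is allowed. Weighted shifts correspond to $X=\ZZ$ and $\tau(m)=m+1$.

Write $w_n=w\circ\tau^n$ for $n\in\ZZ$. For $n\ge0$ set
\begin{equation}\label{eq:abv}
a_n=w_0\cdots w_{n-1},\quad b_n=w_{-1}\cdots w_{-n},\quad v_n=\log a_n,\quad v_{-n}=-\log b_n .
\end{equation}
Thus $v(x)=(v_n(x))_{n\in\ZZ}$ is a sequence in $[-\infty,\infty]$ with $v_0=0$. The adjoint $W'=U'M_{w_{-1}}$ is again of the form \eqref{eq:polar}, with $\tau^{-1}$ in place of $\tau$. Passing to it interchanges $a_n$ and $b_n$, and replaces $v_n$ by $v_n'=-v_{-n}$.

\begin{defn}
A sequence $v$ with $v_0=0$ is \emph{$(\eps,C)$-supported} if there are a slope $s\in\RR$ and an $\eps$-Lipschitz subharmonic function $u$ on $\CC$ such that
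\[
u(0)=0\qquad\text{and}\qquad sn+u(n)\le v_n+C\quad(n\in\ZZ).
\]
\end{defn}

For $\eps=C=0$ this asks for a supporting line. A shift with positive weights has one at every point exactly when its weights are nondecreasing, which is the hyponormal case.

\begin{thm}\label{thm:beta}
The operator $W$ has property $(\beta)$ if and only if the following condition holds.
\begin{itemize}
\item[(S)] For every $\eps\in(0,1)$ there is $C$ such that, for almost every $x$, either $b_n(x)\le e^C\eps^n$ for all $n\ge0$, or $v(x)$ is $(\eps,C)$-supported.
\end{itemize}
\end{thm}

For invertible $W$ the first alternative may be omitted. We prove the two implications in a form that will also apply to $\D$.

\begin{lemma}\label{lem:nec}
Let $T$ have $(\beta)$ on $E$ and let $0<\eps<1$. There is a constant $C$ with the following property. Let $(w_n)$ be nonnegative numbers, and define $b_n,v_n$ by \eqref{eq:abv}. Suppose that for every $N$ there are vectors $f_n\in E$, indexed by those $|n|\le N$ with $v_n<\infty$, such that
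\[
\|f_0\|=1,\qquad Tf_n=f_{n+1}\quad(n<N),\qquad\|f_n\|\le e^{v_n+1}.
\]
Then either $b_n\le e^C\eps^n$ for all $n\ge0$, or $v$ is $(\eps,C)$-supported.
\end{lemma}

\begin{proof}
Let $R$ be a decomposable extension of $T$. Cover $\sigma(R')$ by the disc $|\lambda|<\eps$ and by discs $|\lambda/\lambda_j-1|<1-e^{-\eps}$, $1\le j\le k$. Let $Y_0,\dots,Y_k$ be corresponding $R'$-invariant subspaces. For $\ell\in Y_0$ we have $\|R'^n\ell\|\lesssim\eps^n\|\ell\|$. For $\ell\in Y_j$, $j\ge1$, the series
\[
G(t)=\sum_{n\ge0}\binom tn(\lambda_j^{-1}R'-1)^n\ell
\]
is dominated by a multiple of the expansion of $(1-y)^{-|t|}$ at $y=1-e^{-\eps}$. Hence $G$ is entire and
\[
G(0)=\ell,\qquad G(t+1)=\lambda_j^{-1}R'G(t),\qquad\|G(t)\|\lesssim e^{\eps|t|}\|\ell\|.
\]

Fix $N$. By the Hahn--Banach and open mapping theorems, there are $\ell_j\in Y_j$ with $\|\ell_j\|\lesssim1$ and $\sum\ell_j(f_0)=1$. Choose $j$ with $|\ell_j(f_0)|\ge1/(k+1)$. If $j=0$, then $1\lesssim|\ell_0(T^nf_{-n})|\lesssim\eps^n/b_n$ whenever $n\le N$ and $b_n\ne0$. If $j\ge1$, form $G$ from $\ell_j$ and put $F(t)=G(t)(f_0)/\ell_j(f_0)$. Since $G(t)(f_0)=\lambda_j^{-n}G(t-n)(f_n)$, we get, with $s=\log|\lambda_j|$,
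\begin{equation}\label{eq:F}
F(0)=1,\qquad|F(t)|\le\exp(C+v_n-sn+\eps|t-n|)\quad(t\in\CC,\ |n|\le N).
\end{equation}
All constants depend only on $T$ and $\eps$.

Some $j$ occurs for infinitely many $N$. If it is $0$, the first alternative holds. Otherwise Montel's theorem gives an $F$ satisfying \eqref{eq:F} for all $n$. The function
\[
u_1(z)=\sup_{a\in\CC}\big(\log|F(z+a)|-\eps|a|\big)
\]
is finite and $\eps$-Lipschitz. It is subharmonic, being a continuous supremum of subharmonic functions. Also $u_1(0)\ge0$ and $u_1(n)\le C+v_n-sn$. Take $u=u_1-u_1(0)$.
\end{proof}

\begin{lemma}\label{lem:suf}
Let $(w_n)_{n\in\ZZ}$ be uniformly bounded nonnegative measurable functions on $X$ for which {\rm(S)} holds. Let $T$ be an operator on $E$. Suppose that there are operators $L_n:E\to L^p(\mu)$ and a number $\kappa\ge0$ such that $L_0$ is bounded below and
\[
L_{n+1}T=w_nL_n,\qquad\|L_n\|\lesssim(1+|n|)^\kappa\qquad(n\in\ZZ).
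\]
Then $T$ has property $(\beta)$.
\end{lemma}

\begin{proof}
Let $M\ge1$ bound the $w_n$. Fix $\eps$ and $C$ as in (S), and let $X_0$ be the set where the first alternative holds.

\emph{Step 1: entire functions.} Take $x\notin X_0$, with slope $s$ and subharmonic function $u$. Then $v_n(x)>-\infty$ for all $n$, and letting $n\to\infty$ gives $s\le\log M+\eps$. Also $b_n(x)\le e^{C+(s+\eps)n}$, so that $s>\log\eps-\eps$. After moving a small multiple of $\re z$ into $u$, we may assume that $s$ lies in a fixed finite subset of this range and that $u$ is $2\eps$-Lipschitz.

Fix $\vartheta\in C_c^\infty(\DD)$ equal to $1$ near $0$, and let $g=\bar\partial\vartheta/z$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives a solution of $\bar\partial f=g$ with
\[
\int_\CC|f|^2e^{-2u}(1+|z|^2)^{-2}\,dA\le\int_\CC|g|^2e^{-2u}\,dA\lesssim1 .
\]
The function $F=\vartheta-zf$ is entire. The mean value inequality on unit discs gives $|F(t)|\le K(1+|t|)^3e^{u(t)}$, with $K$ absolute. Therefore
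\begin{equation}\label{eq:F2}
F(0)=1,\qquad|F(t+n)|\le K(1+|t+n|)^3\exp\big(C+v_n(x)-sn+2\eps|t|\big)
\end{equation}
for all $t$ and $n$. The triples $(v,s,F)$ with $v_0=0$ satisfying \eqref{eq:F2} form a compact metric space. A continuous surjection between compact metric spaces has a Borel right inverse, so $s=s_x$ and $F=F_x$ can be chosen measurably in $x$. Let $X(s)=\{x\notin X_0:s_x=s\}$.

\emph{Step 2: a partition of $L_0$.} Choose finitely many smooth functions $\rho_j$, supported in intervals $(\theta_j-\eps,\theta_j+\eps)$, whose $2\pi$-periodizations add up to $1$. Put $\chi_j(t)=\frac1{2\pi}\int\rho_j(\theta)e^{i\theta t}\,d\theta$. Then $\sum_j\chi_j$ equals $1$ at $0$ and vanishes at the other integers. Moreover, for every $N$,
\[
|e^{-i\theta_jt}\chi_j(t)|\lesssim(1+|t|)^{-N}e^{\eps|\im t|}.
\]
For each pair $(s,j)$ define an operator from $E$ to $L^p(\mu)$ by
\[
B(t)=e^{-i\theta_jt}\sum_{n\in\ZZ}\chi_j(t+n)\,\mathbf 1_{X(s)}(x)\,F_x(t+n)\,e^{sn-v_n(x)}\,L_n ,
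\]
where $e^{-\infty}=0$. By \eqref{eq:F2}, $B$ is entire and $\|B(t)\|\lesssim e^{4\eps|t|}$. On $X(s)$ we have $e^{-v_{n+1}}w_n=e^{-v_n}$. Hence $B(t)T=\lambda B(t+1)$ with $\lambda=e^{s+i\theta_j}$, and \eqref{eq:diff} yields
\[
\|B(0)(T-\lambda)^n\|=|\lambda|^n\|\nabla^nB(0)\|\lesssim\eta^n,\qquad\eta=eM(e^{8\eps}-1).
\]
The operators $B(0)$ add up to $\mathbf 1_{X\setminus X_0}L_0$. For the remaining part,
\[
\|\mathbf 1_{X_0}L_0T^n\|=\|\mathbf 1_{X_0}b_nL_{-n}\|\lesssim\eta^n .
\]
We have thus written $L_0$ as a finite sum $\sum A_i$ with $\|A_i(T-\lambda_i)^n\|\lesssim\eta^n$.

\emph{Step 3: conclusion.} Let $f$ be holomorphic near the disc $|\lambda-\zeta|\le4\eta$, and put $g(\lambda)=(\lambda-T)f(\lambda)$. Where $|\lambda-\lambda_i|\ge2\eta$ we have
\[
A_if(\lambda)=\sum_{n\ge0}\frac{A_i(T-\lambda_i)^n}{(\lambda-\lambda_i)^{n+1}}\,g(\lambda),
\]
so $\|A_if(\lambda)\|\lesssim\|g(\lambda)\|$. If $|\zeta-\lambda_i|<2\eta$, apply the maximum principle on the disc $|\lambda-\lambda_i|\le2\eta$. Summing over $i$, we obtain
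\[
\|f(\zeta)\|\lesssim\|L_0f(\zeta)\|\lesssim\sup_{|\lambda-\zeta|\le4\eta}\|g(\lambda)\| ,
\]
with constants independent of $f$ and $\zeta$. Since $\eta\to0$ as $\eps\to0$, this gives $(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
For sufficiency, apply Lemma \ref{lem:suf} with $L_n=U^{-n}$. For necessity, partition $X$ into countably many cells according to the values $\lfloor v_n\rfloor\in\ZZ\cup\{\pm\infty\}$, $|n|\le N$. Almost every $x$ lies, for each $N$, in a cell of positive measure. Take a unit vector $f_0$ supported in that cell. The vectors $f_n=U^n(e^{v_n}f_0)$ satisfy the hypotheses of Lemma \ref{lem:nec} for $v(x)$.
\end{proof}

\section{Decomposability}

When (S) is imposed on both $W$ and $W'$, the subharmonic functions can be eliminated. We keep the notation of Section 2, with $1\le p<\infty$. Uniform convergence is understood up to a null set.

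\begin{thm}\label{thm:dec}
The operator $W$ is decomposable if and only if
\begin{enumerate}
\item $(w_0w_1\cdots w_{n-1})^{1/n}$ converges uniformly to a $\tau$-invariant function $\rho$, and
\item for every $r>0$, the series
\[
\sum_{k=1}^\infty\frac{\log w_k-\log w_{-k}}k
\]
converges uniformly on $\{\rho>r\}$.
\end{enumerate}
In particular, an invertible $W$ is decomposable if and only if the ergodic averages and the ergodic Hilbert transform of $\log w$ both converge in $L^\infty$.
\end{thm}

Suppose that (1) holds. On $\{\rho>r\}$ the function $\log w$ is then bounded, and $(v_n+v_{-n})/n\to0$ uniformly. Moreover $\sum_{k=1}^n(\log w_k-\log w_{-k})=v_n+v_{-n}+O(1)$ there. By partial summation, (2) is equivalent to the uniform convergence on each $\{\rho>r\}$ of
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac{v_n+v_{-n}}{n^2}.
\end{equation}
We need two lemmas. The first is a version of Carleman's formula.

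\begin{lemma}\label{lem:carleman}
There is an absolute constant $K$ such that every $(\eps,C)$-supported sequence satisfies
\[
\sum_{n=N}^{N'}\frac{v_n+v_{-n}}{n^2}\ge-K\Big(\eps+\frac CN\Big)\qquad(1\le N\le N').
\]
\end{lemma}

\begin{proof}
Let $\vartheta\ge0$ be smooth, equal to $1$ on $[N,N']$ and supported in $[N/2,2N']$, with $|\vartheta^{(k)}(t)|\lesssim t^{-k}$ for $k\le2$. Put $G(z)=\vartheta(|z|)\,|y|/|z|^2$, where $z=x+iy$. The distribution $\Delta G$ is the measure $2\vartheta(|x|)x^{-2}\,dx$ on $\RR$ plus a density $O(|z|^{-3})$ on the annuli $N/2\le|z|\le N$ and $N'\le|z|\le2N'$.

Since $G\ge0$ and $u$ is subharmonic, $\int u\,\Delta G\ge0$. As $|u(z)|\le\eps|z|$, the two annuli, including their real points, contribute $O(\eps)$. Hence
\[
\int_N^{N'}\frac{u(x)+u(-x)}{x^2}\,dx\ge-O(\eps).
\]
Replacing the integral by a sum costs $O(\eps)$. Finally, $v_n+v_{-n}\ge u(n)+u(-n)-2C$.
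\end{proof}

\begin{lemma}\label{lem:conj}
Let $\mathcal S$ be a uniformly bounded, translation invariant set of real sequences $(\psi_k)_{k\in\ZZ}$. Suppose that, uniformly on $\mathcal S$, $(\psi_0+\dots+\psi_{n-1})/n\to0$ and $\sum_{k\ge1}(\psi_k-\psi_{-k})/k$ converges. Then for every $\eps>0$ there is $C$ such that, for all $\psi\in\mathcal S$, the sequence given by $v_0=0$, $v_{n+1}-v_n=\psi_n$ is $(\eps,C)$-supported.
\end{lemma}

\begin{proof}
All estimates below are uniform on $\mathcal S$. Extend $v$ to a piecewise linear function on $\RR$, whose derivative is a step function $\psi$. Let $\vartheta$ be a smooth probability density supported in $[-1,1]$. Put $\vartheta_L(x)=\vartheta(x/L)/L$ and $f=\psi*\vartheta_L=v*\vartheta_L'$. The first hypothesis gives $\|f\|_\infty\to0$ as $L\to\infty$.

The integral $\int_r^R(\psi(x+t)-\psi(x-t))\,dt/t$ differs by $O(1/r)$ from the corresponding block of the series for a translate of $\psi$. So it converges uniformly as $R\to\infty$, and for a suitable $r$ its modulus is at most $\eps$ for all $x$ and all $R>r$. The same then holds with $f$ in place of $\psi$. For $f$, the integral over $(0,r)$ is at most $2r\|f'\|_\infty\lesssim r/L$. We may therefore fix $L$ so that both $f$ and the continuous function
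\[
g(x)=\frac1\pi\int_0^\infty\frac{f(x+t)-f(x-t)}t\,dt
\]
are bounded by $\eps$.

Up to an additive constant, $-g$ is the conjugate function of $f\in L^\infty(\RR)$; see \cite[Chapter III]{Ga}. Thus $f-ig$ extends holomorphically to the upper half-plane, with modulus at most $2\eps$. Let $\Phi$ be its primitive with $\Phi(0)=0$, and set
\[
u(x+iy)=\re\Phi(x+i|y|)+3\eps|y| .
\]
This function is $5\eps$-Lipschitz and harmonic off $\RR$. Its restriction to $\RR$ is smooth and $u(x+iy)\ge u(x)+\eps|y|$, so the sub-mean value inequality holds on small circles centred on $\RR$. Hence $u$ is subharmonic. On $\RR$ we have $u=v*\vartheta_L-(v*\vartheta_L)(0)=v+O(L)$. Since $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Let $W$ be decomposable, so that (S) holds for $W$ and $W'$. Given $\eps$, the two alternatives of (S) show that
\[
b_n^{1/n}\le\max\big(2\eps,\ e^{4\eps}a_k^{1/k}\big)\quad\text{a.e., for all }n,k\ge n_0(\eps).
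\]
The same is true with $a$ and $b$ interchanged. As these roots are bounded by $\|w\|_\infty$, both $a_n^{1/n}$ and $b_n^{1/n}$ converge uniformly to one function $\rho$. From $a_n=b_n\circ\tau^n$ we get $\|\rho\circ\tau^n-\rho\|_\infty\to0$. Therefore $\|\rho\circ\tau-\rho\|_\infty=\|\rho\circ\tau^{n+1}-\rho\circ\tau^n\|_\infty\to0$, which proves (1).

On $\{\rho>r\}$ the first alternative is impossible when $\eps<r$, so $v(x)$ and $v'(x)$ are both $(\eps,C)$-supported. Since $v'_n+v'_{-n}=-(v_n+v_{-n})$, Lemma \ref{lem:carleman} shows that \eqref{eq:series} is uniformly Cauchy there. This is (2).

Conversely, assume (1) and (2), and fix $\eps$. On $\{\rho\le\eps/2\}$ we have $a_n,b_n\lesssim\eps^n$. On the invariant set $\{\rho>\eps/2\}$, apply Lemma \ref{lem:conj} to the sequences $\psi_k=\log(w_k/\rho)(x)$ and to their reflections $(\psi_{-k-1})$, and add $\log\rho(x)$ to the slope. This gives (S) for $W$ and for $W'$. By Theorem \ref{thm:beta}, both have $(\beta)$.
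\end{proof}

\subsection{Weighted shifts}

Theorems \ref{thm:beta} and \ref{thm:dec} apply to all weighted shifts, zero weights included. Two cases take a simpler form.

\begin{cor}\label{cor:shift}
Let $Se_n=w_ne_{n+1}$ be a shift on $\ell^p$, $1\le p<\infty$, with bounded positive weights and spectral radius $r>0$.
\begin{enumerate}
\item If $S$ is bilateral, it is decomposable if and only if $\sigma(S)$ is a circle and $\sum_{k\ge1}k^{-1}\log(w_{m+k}/w_{m-k})$ converges uniformly in $m$.
\item If $S$ is unilateral, it has $(\beta)$ if and only if for every $\eps>0$ there is an $\eps$-Lipschitz subharmonic function $u$ on $\CC$ such that
\[
\sup_{n\ge0}\big|u(n)-\log(w_0\cdots w_{n-1}/r^n)\big|<\infty .
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (1), invariant functions are constant. By the spectral radius formula for $S$ and $S^{-1}$, the first condition of Theorem \ref{thm:dec} then says that $\sigma(S)$ is a circle.

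For (2), assume $r=1$ and put $w_n=0$ for $n<0$, which adds a zero direct summand to $S$. Let $V(n)=\log(w_0\cdots w_{n-1})$. For $m\ge0$ we have $v_n(m)=V(m+n)-V(m)$ if $n\ge-m$, and $v_n(m)=\infty$ otherwise. So the stated condition implies (S).

Conversely, assume (S) and let $\gamma=\liminf V(n)/n$. If $v(m)$ is supported by $s_m$ and $u_m$, then $s_m\le\gamma+\eps$ and $b_n(m)\le e^{C+(s_m+\eps)n}$. Hence
\[
\|S^n\|=\sup_mb_n(m)\le e^C\max(\eps,e^{\gamma+2\eps})^n .
\]
As $\eps$ is arbitrary and $r=1$, it follows that $V(n)/n\to0$. Now $b_m(m)=e^{V(m)}$, so for $m\ge m_0(\eps)$ the first alternative fails and $|s_m|\le2\eps$. The function
\[
u(z)=\sup_{m\ge m_0}\big(V(m)+s_m(\re z-m)+u_m(z-m)\big)
\]
is $3\eps$-Lipschitz and subharmonic, and $V(n)\le u(n)\le V(n)+C$ for $n\ge m_0$.
\end{proof}

\begin{exam}
The bilateral shift with $\log w_n=1/\log(|n|+2)$ violates \eqref{eq:CF}, but it is decomposable. Indeed, the series in Corollary \ref{cor:shift} converges absolutely for each $m$. Splitting it at $k=|m|/2$ and $k=2|m|$ shows that the sum of the absolute values is $O(1/\log|m|)$ as $|m|\to\infty$, so the convergence is uniform. If instead $\log w_n=\sgn(n)/\log(|n|+2)$, the series diverges and the shift is not decomposable.

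A unilateral shift with weights decreasing to $1$ need not have $(\beta)$. Take $N_j=2^{j^3}$ and $\log w_n=1/j$ for $N_{j-1}\le n<N_j$, with $w_0=e$. At $m=N_j$ we have $v_n+v_{-n}=-n/(j^2+j)$ for $n\le N_j/2$. As $j\to\infty$ this is incompatible with Lemma \ref{lem:carleman}.
\end{exam}

\subsection{Weighted rotations}

Let $\alpha$ be irrational, with convergents $p_k/q_k$. It is a \emph{Brjuno number} if $\sum_kq_k^{-1}\log q_{k+1}<\infty$. Since $q_k$ grows at least geometrically, this is equivalent to $\sum_kq_k^{-1}\log(q_{k+1}/q_k)<\infty$.

\begin{thm}\label{thm:rot}
Let $h$ be H\"older continuous and zero-free on $[0,1]$. The operator $Wf(x)=h(x)f(\{x+\alpha\})$ is decomposable on $L^p[0,1]$ if and only if $|h(0)|=|h(1)|$ or $\alpha$ is a Brjuno number.
\end{thm}

\begin{proof}
The ergodic averages of $\log|h|$ converge uniformly, by equidistribution. It remains to decide whether
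\[
Hg(x)=\sum_{k\ge1}\frac{g(x+k\alpha)-g(x-k\alpha)}k
\]
converges uniformly for $g=\log|h|$. Write $\log|h|=g_0+c\psi$, where $\psi(x)=\{x\}-\frac12$, $c=\log|h(1)/h(0)|$, and $g_0$ is periodic and H\"older continuous.

\emph{The series $Hg_0$ converges uniformly for every $\alpha$.} We can write $g_0=\sum P_j$ with trigonometric polynomials satisfying $\deg P_j\le2^j$ and $\|P_j\|_\infty\lesssim2^{-\gamma j}$, for some $\gamma>0$. Each $HP_j$ converges uniformly. So it suffices to show that the partial sums of $HP$ are $O(\log N)$ when $\|P\|_\infty\le1$ and $\deg P\le N$, $N\ge2$.

Let $\langle t\rangle$ be the distance from $t$ to $\ZZ$. The sum of $\sin(2\pi kt)/k$ over any subinterval of $[2^i,2^{i+1})$ is $O(\min(2^i\langle t\rangle,1/(2^i\langle t\rangle)))$. Call $i$ bad if $1/N\le2^i\langle n\alpha\rangle\le N$ for some $1\le n\le N$. Expanding $P$ in its Fourier series shows that the dyadic blocks which are not bad contribute $O(1)$ in total. Each bad block trivially contributes $O(1)$.

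To count the bad blocks, let $\theta=\langle q\alpha\rangle$ be the least of the numbers $\langle n\alpha\rangle$, $1\le n\le N$. Suppose that $\langle n\alpha\rangle<1/(2N)$, and let $l,l'$ be the integers nearest to $q\alpha,n\alpha$. Then $|nl-ql'|<1$, so $nl=ql'$ and $\langle n\alpha\rangle=n\theta/q$. Thus all the $\langle n\alpha\rangle$ lie in $[\theta,N\theta]\cup[1/(2N),1/2]$, and there are $O(\log N)$ bad blocks.

\emph{If $\alpha$ is a Brjuno number, $H\psi$ converges uniformly.} By the Denjoy--Koksma inequality, the sum of $\psi$ over $q_k$ consecutive points of an orbit has modulus at most $2$. Expanding $n$ greedily in the $q_k$, a sum over $n$ consecutive points is at most $2\sum_{q_k\le n}\min(n,q_{k+1})/q_k$ in modulus. Hence the series \eqref{eq:series} for $\psi$ is dominated by a numerical series whose sum is
\[
\lesssim\sum_k\frac{1+\log(q_{k+1}/q_k)}{q_k}<\infty .
\]

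\emph{If $H\psi$ converges uniformly, $\alpha$ is a Brjuno number.} The sum $Q=H\psi$ is bounded, with $\widehat Q(0)=0$ and $\widehat Q(n)=\psi(n\alpha)/n$ for $n\ne0$. We test it against a Riesz product of Fej\'er kernels $K_m(x)=\sum_{|j|<m}(1-|j|/m)e^{2\pi ijx}$.

Put $m_k=\lfloor q_{k+1}/(4q_k)\rfloor$. Let $I$ be a finite set of indices of the same parity, each with $m_k\ge2$, and let
\[
\Pi_k(x)=\prod_{i\in I,\ i<k}K_{m_i}(q_ix).
\]
Since $q_{i+2}\ge2q_i$, the degree of $\Pi_k$ is at most $q_k/2$. By induction, $\Pi_k$ has mean $1$. Its Fourier coefficients are even and nonnegative, and their sum is $\prod m_i\le4^{-\nu}q_k$, where $\nu$ is the number of factors. For $k\in I$,
\begin{equation}\label{eq:riesz}
\int_0^1Q\,(\Pi_{k+1}-\Pi_k)=\sum_{0<|j|<m_k}\Big(1-\frac{|j|}{m_k}\Big)\sum_l\widehat\Pi_k(l)\,\widehat Q(jq_k+l).
\end{equation}

Let $\theta_k=q_k\alpha-p_k$. It has sign $(-1)^k$, and $|j\theta_k|\le1/(4q_k)$ for $|j|<m_k$. So the terms with $l=0$ have one sign, the same for all $k\in I$, and their sum has modulus $\gtrsim q_k^{-1}\log m_k$. For $0<|l|<q_k$ we have $\langle l\alpha\rangle>1/(2q_k)$, whence $\psi(j\theta_k\pm l\alpha)=j\theta_k\pm\psi(l\alpha)$. It follows that, for $0<|l|\le q_k/2$,
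\[
|\widehat Q(jq_k+l)+\widehat Q(jq_k-l)|\lesssim\frac{|\theta_k|}{q_k}+\frac1{j^2q_k}.
\]
Thus the terms with $l\ne0$ contribute $O(4^{-\nu})$ to \eqref{eq:riesz}. Adding over $k\in I$, and using that the full product is nonnegative with mean $1$, we obtain
\[
\sum_{k\in I}\frac{\log m_k}{q_k}\lesssim\|Q\|_\infty+1 .
\]
This holds for every such $I$, of either parity, so $\alpha$ is a Brjuno number.
\end{proof}

For instance, $f\mapsto(1+x)f(\{x+\alpha\})$ is decomposable if and only if the irrational $\alpha$ is a Brjuno number.

\section{Spectral decompositions in the Dirichlet space}

Let $W=W_{h,\phi}$ now be invertible on $\D$, and let $\phi_n$, $n\in\ZZ$, be the iterates of $\phi$. Define multipliers $g_n$ by $W^nf=(g_nf)\circ\phi_n$. Explicitly, for $n\ge0$,
\[
g_n=\prod_{k=1}^nh\circ\phi_{-k},\qquad\frac1{g_{-n}}=\prod_{k=0}^{n-1}h\circ\phi_k .
\]
The functions $v_n=\log|g_n|$ are those of \eqref{eq:abv} for the operator $\widetilde Wf=h\phi'\,(f\circ\phi)$ on $L^2(\DD,dA)$, for which $w=|h\circ\phi_{-1}|$.

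\begin{thm}\label{thm:D}
Let $W_{h,\phi}$ be invertible on $\D$.
\begin{enumerate}
\item It has property $(\beta)$ if and only if for every $\eps>0$ there is $C$ such that $(\log|g_n(z)|)_{n\in\ZZ}$ is $(\eps,C)$-supported for all $z\in\DD$.
\item If it is decomposable, then
\begin{equation}\label{eq:HD}
\frac1n\sum_{k=0}^{n-1}\log|h\circ\phi_k|\qquad\text{and}\qquad\sum_{k=1}^n\frac1k\log\left|\frac{h\circ\phi_k}{h\circ\phi_{-k}}\right|
\end{equation}
converge uniformly on $\DD$. In turn, their uniform convergence implies $(\beta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the condition in (1) holds. Let $\mu$ be $dA$ plus a unit mass at $0$. Define an isometry $L_0:\D\to L^2(\mu)$ by $L_0f=f'$ off the origin and $L_0f(0)=f(0)$. The operators $L_n=|g_n|L_0W^{-n}$ satisfy $L_{n+1}W=w_nL_n$. Since $W^{-n}f=(f\circ\phi_{-n})/g_n$, we have $|L_nf(0)|=|f(\phi_{-n}(0))|$ and, off the origin,
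\[
|L_nf|\lesssim|(f\circ\phi_{-n})'|+\sum_{|k|\le|n|}|(h\circ\phi_k)'|\,|f\circ\phi_{-n}| .
\]
The evaluation functional $\ell_z$ at $z$ satisfies $\|\ell_z\|^2=1-\log(1-|z|^2)$. The hyperbolic distance from $0$ to $\phi_n(0)$ is $O(|n|)$, so $\|f\circ\phi_n\|^2\lesssim(1+|n|)\|f\|^2$. Also $\int|h'f|^2\,dA\lesssim\|f\|^2$, because $h$ is a multiplier. A change of variables in each term now gives $\|L_n\|\lesssim(1+|n|)^{3/2}$, and Lemma \ref{lem:suf} yields $(\beta)$.

Conversely, let $W$ have $(\beta)$. We may assume $\eps<\min(1,\inf|h|)$. Let $\zeta\in\TT$ be a point at which all the $g_n$ have nontangential limits, and put
\[
f_r(z)=\frac{1-r^2}{1-r\bar\zeta z},\qquad m_r(z)=\frac{r\zeta-z}{1-r\bar\zeta z}.
\]
As $r\to1$ we have $\|f_r\|\to1$, $|f_r|\le2$ and $f_r\to0$ pointwise, while $m_r(z)\to\zeta$ nontangentially for each $z$. By dominated convergence,
\[
\int|g_n'f_r|^2\,dA\to0,\qquad\int|g_nf_r'|^2\,dA=r^2\int|g_n\circ m_r|^2\,dA\to|g_n(\zeta)|^2 .
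\]
Hence $\|W^nf_r\|\to e^{v_n(\zeta)}$ for each $n$. By Lemma \ref{lem:nec}, $v(\zeta)$ is $(\eps,C)$-supported, with $C$ independent of $\zeta$.

Let $K=\sup|\log|h||$. The $(\eps,C)$-supported sequences with $|v_n|\le K|n|$ form a convex subset of $\RR^\ZZ$, which is compact by the Arzel\`a--Ascoli theorem. Each $v_n$ is bounded and harmonic on $\DD$, so $v(z)$ is a Poisson average of the sequences $v(\zeta)$ and lies in this set. This proves (1).

If $W$ is decomposable, then $W'$ also has $(\beta)$. We have $W'^n\ell_z=\ell_{\phi_n(z)}/g_{-n}(z)$, and therefore $\|W'^n\ell_{r\zeta}\|/\|\ell_{r\zeta}\|\to e^{v'_n(\zeta)}$. The preceding argument then applies to $v'(z)$ as well. By Theorem \ref{thm:beta}, $\widetilde W$ is decomposable. By Theorem \ref{thm:dec}, this is equivalent to the uniform convergence of \eqref{eq:HD}. Finally, if $\widetilde W$ is decomposable, the condition in (1) holds for almost every $z$, and by continuity for every $z$.
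\end{proof}

\subsection{Elliptic case}

Property $(\delta)$ on $\D$ calls for entire functions that depend holomorphically on $z$. For rotations they can be written down explicitly. Let $\B$ be the Banach algebra of power series with norm $\sum|\widehat f(n)|\sqrt{n+1}$. It embeds continuously in the multiplier algebra of $\D$, and it contains all holomorphic functions of class $C^2$ on $\overline\DD$.

\begin{thm}
Let $\phi(z)=\omega z$, where $\omega\in\TT$ is not a root of unity, and let $h\in\B$ have no zeros in $\overline\DD$. Then $W_{h,\phi}$ is decomposable on $\D$.
\end{thm}

\begin{proof}
We may assume $h(0)=1$. Then $h=e^\psi$ with $\psi(0)=0$, and $\psi\in\B$ because $h(z)/h(rz)\to1$ in $\B$ as $r\to1$. The Taylor series of $\psi$ converges absolutely and the partial sums of $\sum\sin(k\theta)/k$ are uniformly bounded. So both sequences in \eqref{eq:HD} converge uniformly, and $W$ has $(\beta)$. It remains to prove $(\delta)$.

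Write $\omega^n=e^{i\theta_n}$ with $|\theta_n|\le\pi$. For $j\ge0$ let $\Lambda_j=\{n:2^{-j-1}\pi<|\theta_n|\le2^{-j}\pi\}$, and put
\[
\psi_j=\sum_{n\in\Lambda_j}\widehat\psi(n)z^n,\qquad c_j=\|\psi_j\|_\B,\qquad\gamma_j(t)=\sum_{n\in\Lambda_j}\frac{\widehat\psi(n)e^{i\theta_nt}}{\omega^n-1}\,z^n .
\]
Then $\sum c_j<\infty$, $\gamma_j(t+1)=\gamma_j(t)\circ\phi$ and $\gamma_j(1)-\gamma_j(0)=\psi_j$. In the norm of $\B$,
\[
\|\gamma_j(t)\|\le2^jc_je^{\pi2^{-j}|t|},\qquad\|\gamma_j(t)-\gamma_j(0)\|\lesssim c_j|t|\quad\text{if }|t|\le2^j .
\]
Set $d_j=\lceil64\cdot2^jc_j\rceil+j$, so that $\sum2^{-j}d_j<\infty$, and define
\[
\Theta_j(t)=e^{-\gamma_j(0)}\sum_{k=0}^{d_j}\frac{\gamma_j(t)^k}{k!}.
\]
This satisfies $\Theta_j(t+1)=e^{\psi_j}\,(\Theta_j(t)\circ\phi)$, and so does the constant function $t\mapsto e^{-\gamma_j(0)}$.

If $|t|\le2^j$, the inequalities $\sum_{k>d}y^k/k!\le e^{ey-d}$ and $1+e^{\pi+1}<64$ give
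\[
\|\Theta_j(t)-e^{\gamma_j(t)-\gamma_j(0)}\|\le e^{-j}.
\]
If $|t|>2^j$, then $\|\Theta_j(t)\|\le\exp(2^{j+1}c_j+\pi2^{-j}d_j|t|)$. In both cases
\[
\|\Theta_j(t)\|\le(1+e^{-j})\exp(K2^{-j}d_j|t|),
\]
with $K$ absolute. Given $\eps>0$, it follows that for $j_0$ large enough the product
\[
\Theta(t)=\prod_{j<j_0}e^{-\gamma_j(0)}\prod_{j\ge j_0}\Theta_j(t)
\]
converges to an entire $\B$-valued function with
\[
\|\Theta(t)\|\lesssim e^{\eps|t|},\qquad\Theta(t+1)=h\,(\Theta(t)\circ\phi).
\]
Moreover $\Theta(0)$ is invertible in $\B$, since $\|\Theta_j(0)-1\|\le e^{-j}$.

Every element of $\D$ is therefore a finite sum of vectors $\Theta(0)f$, where each $f\in\D$ involves only powers $z^n$ with $|\theta_n-\theta|\le\eps$ for a single real $\theta$. For such an $f$ let
\[
B(t)=\Theta(t)\sum_n\widehat f(n)e^{i(\theta_n-\theta)t}z^n .
\]
Then $\|B(t)\|_\D\lesssim e^{2\eps|t|}$ and $WB(t)=e^{i\theta}B(t+1)$. By \eqref{eq:diff},
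\[
\|(W-e^{i\theta})^n\,\Theta(0)f\|\lesssim(e^{4\eps}-1)^n .
\]
The Neumann series thus solves $(\lambda-W)y(\lambda)=\Theta(0)f$ holomorphically for $|\lambda-e^{i\theta}|>e^{4\eps}-1$. For $\eps$ small, each of the exceptional discs lies in one member of a given open cover of $\CC$. This proves $(\delta)$.
\end{proof}

\subsection{Parabolic and hyperbolic cases}

Continuity of the weight, which is the hypothesis used in \cite{CGP}, does not ensure even $(\beta)$.

\begin{exam}
Let $\phi$ be parabolic or hyperbolic, and let $\zeta\in\TT$ not be a fixed point. The closure of the orbit of $\zeta$ is countable, so it has logarithmic capacity zero. By \cite{DH} and \cite{CH}, every continuous function on a compact subset of $\TT$ of capacity zero extends to a multiplier of $\D$ that is continuous on $\overline\DD$. Choose such a multiplier $\psi$, vanishing at the fixed points, with
\[
\psi(\phi_{-k-1}(\zeta))=-\frac{\sgn k}{\log(|k|+2)}\qquad(k\in\ZZ),
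\]
and let $h=e^\psi$. At $\zeta$ the series \eqref{eq:series} diverges to $-\infty$. By continuity, Lemma \ref{lem:carleman} and Theorem \ref{thm:D}, the invertible operator $W_{h,\phi}$ fails $(\beta)$, so it has no decomposable extension. In the parabolic case its spectrum is nevertheless $\TT$, by \cite{CGP}.
\end{exam}

\subsection*{A final remark} On $\D$, uniform convergence in \eqref{eq:HD} does not always imply decomposability, as a nonconstant $h$ with $\phi(z)=z$ shows. We do not know whether it does when $\phi$ is parabolic or hyperbolic.

\begin{thebibliography}{99}

\bibitem{AE} E. Albrecht and J. Eschmeier, \emph{Analytic functional models and local spectral theory}, Proc. London Math. Soc. 75 (1997), 323--348.

\bibitem{Bo} A. Bourhim, \emph{On the local spectral properties of weighted shift operators}, Studia Math. 163 (2004), 41--69.

\bibitem{CGP} I. Chalendar, E. A. Gallardo-Guti\'errez and J. R. Partington, \emph{Weighted composition operators on the Dirichlet space: boundedness and spectral properties}, Math. Ann. 363 (2015); arXiv:1503.01130.

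\bibitem{CH} N. Chalmoukis and M. Hartz, \emph{Totally null sets and capacity in Dirichlet type spaces}, J. London Math. Soc. 106 (2022).

\bibitem{CF} I. Colojoar\u a and C. Foia\c s, \emph{Theory of Generalized Spectral Operators}, Gordon and Breach, 1968.

\bibitem{DH} K. R. Davidson and M. Hartz, \emph{Interpolation and duality in algebras of multipliers on the ball}, J. Eur. Math. Soc. 25 (2023).

\bibitem{Do} Y. Domar, \emph{Entire functions of order $\le1$, with bounds on both axes}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 339--348.

\bibitem{ELM} T. Eklund, M. Lindstr\"om and P. Mleczko, \emph{Spectral properties of weighted composition operators on the Bloch and Dirichlet spaces}, arXiv:1602.05805.

\bibitem{GM1} E. A. Gallardo-Guti\'errez and M. Monsalve-L\'opez, \emph{Power-regular Bishop operators and spectral decompositions}, J. Operator Theory 85 (2021).

\bibitem{GM2} E. A. Gallardo-Guti\'errez and M. Monsalve-L\'opez, \emph{All Bishop operators have hyperinvariant subspaces}, arXiv:2612.00252.

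\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ko} P. Koosis, \emph{The Logarithmic Integral II}, Cambridge University Press, 1992.

\bibitem{LN} K. B. Laursen and M. M. Neumann, \emph{An Introduction to Local Spectral Theory}, Oxford University Press, 2000.

\bibitem{Ma} G. W. MacDonald, \emph{Decomposable weighted rotations on the unit circle}, J. Operator Theory 35 (1996), 205--221.

\bibitem{MMN} T. L. Miller, V. G. Miller and M. M. Neumann, \emph{Local spectral properties of weighted shifts}, J. Operator Theory 51 (2004), 71--88.

\bibitem{Tc} A. Tcaciuc, \emph{Hyperinvariant subspaces for Bishop operators on $L^p[0,1)$}, arXiv:2612.04221.

\end{thebibliography}

\end{document}
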